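\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,bbm,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\oM}{\overline{\mathbf{M}}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Hh}{\mathcal{H}}
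\newcommand{\Ll}{\mathcal{L}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\lmod}{\text{-}\mathrm{mod}}
\newcommand{\afmod}{\text{-}\mathrm{afmod}}

\begin{document}
\title{Double centralizers of faithful finitary birepresentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine how far the double centralizer theorem of finitary birepresentation theory extends beyond the simple transitive case. Given a quasi fiab bicategory, or a thick ideal in one, we prove that all its faithful finitary birepresentations have the double centralizer property if and only if it is self-injective up to direct factors of one exceptional kind. We describe these factors and show that they occur. The ground field and the cell structure are arbitrary. The same condition decides whether every faithful birepresentation yields a reduction biequivalence of the type of strong $\mathcal{H}$-reduction.
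\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The classification of simple transitive birepresentations of a fiab bicategory $\cC$ rests on two theorems of Mackaay, Mazorchuk, Miemietz, Tubbenhauer and Zhang. Let $\Hh$ be a diagonal $\Hh$-cell in a two-sided cell $\J$. \emph{Strong $\Hh$-reduction} \cite[Theorem 4.32]{MMMTZ1} identifies the simple transitive birepresentations of $\cC$ with apex $\J$ and those of the $\Hh$-simple subquotient $\cC_{\Hh}$ with apex $\Hh$. For any of the latter, the \emph{double centralizer theorem} \cite[Theorem 5.3]{MMMTZ1} recovers $\add(\Hh)$ as the injective part of the double centralizer, in analogy with \cite[Theorem 7.12.11]{EGNO}. Both results were applied to Soergel bimodules in \cite{MMMTZ2}.

Mackaay, Miemietz and Vaz \cite{MMV} have since proved versions of both theorems for almost finitary bicategories. The work closest to ours is that of D\'ecoppet and Stroi\'nski \cite{DS}. Over a perfect field, they characterize Morita equivalences between finite pre-tensor categories, a class which contains the abelianizations of quasi fiab monoidal categories. Their key condition, see \cite[Theorem 2.31]{DS}, is that the action be faithful on the whole \emph{abelian} category.

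This leaves open what happens for a birepresentation that is faithful in the usual sense, meaning that it annihilates no non-zero $2$-morphism. Every birepresentation is of this kind modulo its annihilator. The double centralizer theorem can fail here, already for a faithful transitive birepresentation of rank one (Example \ref{ex:commutative}). So one should ask for the exact class of bicategories for which it holds for all faithful birepresentations. For finite dimensional algebras this is Thrall's problem \cite{Th}. Self-injective algebras have the property \cite{NT}, and among commutative algebras no others do \cite{Ca,DF}.

Our main result, Theorem \ref{thm:main}, solves this problem for quasi fiab bicategories. Let $\cP$ be a thick ideal in such a bicategory, for instance $\cC$ itself or the additive closure of a maximal two-sided cell. We prove that
\begin{quote}
\emph{every faithful finitary birepresentation generated by $\cP$ has the double centralizer property if and only if $\cP$ is the direct product of a self-injective thick ideal and of exceptional cells.}
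\end{quote}
The double centralizer property means that the canonical functor from the abelianization of $\cP$ to the entire double centralizer is an equivalence. Self-injectivity refers to the algebra of $2$-morphisms of $\cP$. A cell which splits off as a direct factor is \emph{exceptional} if its maximal biideal has square zero and defines a simple endomorphism of every simple transitive birepresentation with that apex.

Thus the hypotheses of \cite[Theorem 5.3]{MMMTZ1} (an involution, one $\Hh$-cell, $\Hh$-simplicity and simple transitivity) are replaced by faithfulness and a condition on $\cP$ that is necessary and sufficient. Self-injectivity puts no restriction on the cell structure of a pivotal bicategory (Example \ref{ex:trivial}). Exceptional cells which are not self-injective exist over $\mathbb{C}$ (Example \ref{ex:fib}), so the answer differs from the one for commutative algebras.

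The proof has two parts. In Section \ref{s:pure} we translate the double centralizer property into a splitting condition, called \emph{purity}. This is a variant of the criterion of \cite{DS}, and its proof follows the pattern of pure descent for commutative rings, cf.\ \cite{Me}. As a by-product, we obtain strong $\Hh$-reduction for all birepresentations with apex $\J$ and all their morphisms (Corollary \ref{cor:H}). The main new work is in Section \ref{s:main}. There we attach a square-zero algebra to a minimal biideal. Purity of the resulting birepresentation gives an inequality between dimensions of $2$-morphism spaces, and duality turns it into an equality which forces self-injectivity. The count gives no information in exactly one situation, and that situation leads to the exceptional cells.

\section{Quasi fiab bicategories and birepresentations}\label{s:prelim}

In this section we fix our conventions and collect standard material in the form in which we need it.

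\subsection{Notation}

Let $\Bbbk$ be any field. All categories and functors are $\Bbbk$-linear. Let $\cC$ be a quasi multifiab bicategory. We refer to \cite[Section 2]{MMMTZ1} for this notion and for cells, apexes and transitivity. After taking the additive closure \cite[Subsection 2.4]{MMMTZ1} and strictifying, we regard $\cC$ as a finitary rigid monoidal category and its finitary birepresentations as finitary left module categories.
\begin{itemize}
\item Horizontal composition and actions are written as juxtaposition.
\item The two duals of $F$ are $F^{\star}$ and $F^{\vee}:={}^{\star}F$, so that
\begin{align*}
\Hom(FX,Y)&\cong\Hom(X,F^{\star}Y),&\Hom(F^{\vee}X,Y)&\cong\Hom(X,FY),\\
\Hom(XF,Y)&\cong\Hom(X,YF^{\vee}),&\Hom(XF^{\star},Y)&\cong\Hom(X,YF).
\end{align*}
By the zigzag relations, $F$ is a summand of $FF^{\star}F$ and $F^{\star}$ is a summand of $F^{\star}FF^{\star}$. Hence two-sided cells are stable under duality.
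\item A \emph{finite} category is one equivalent to the category of finite dimensional modules over a finite dimensional algebra. The projective abelianization $\oM$ of a finitary category $\bM$ is the finite category whose projective objects form $\bM$.
\end{itemize}

\subsection{Thick ideals}\label{ss:thick}

A \emph{thick ideal} is the additive closure of an upward closed union of two-sided cells. Fix a thick ideal $\cP\neq0$ and let $T$ be the multiplicity free sum of its indecomposables. Then $T^{\star}\cong T$. If $F\leq_J G$ are indecomposables in $\cP$, then $G\in\add(TFT)$, because $F$ is a summand of $(FF^{\star})F(F^{\star}F)$. We call $\cP$ \emph{self-injective} if the algebra $\End(T)$ is self-injective.

Put $\cV:=\overline{\cP}$. It is equivalent to the full subcategory of $\overline{\cC}$ consisting of cokernels of morphisms in $\cP$, so it has a product which is right exact in both variables. It also has a unit. Choose $U_1\to U_0\to\one_{\cC}$, with $U_i\in\cP$, such that $\Hom(T,U_1)\to\Hom(T,U_0)\to\Hom(T,\one_{\cC})\to0$ is exact, and set
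\[
\one:=\mathrm{coker}(U_1\to U_0).
\]
By adjunction, $F\one\to F$ and $\one F\to F$ are invertible for $F\in\cP$, and hence for all $F\in\cV$. So $\cV$ is monoidal with unit $\one$, the functor $X\mapsto\one X$ from $\cC$ to $\cV$ is monoidal, and objects of $\cP$ have the same duals in $\cV$ as in $\cC$.

Let $\cV\lmod$ be the $2$-category of finite left $\cV$-module categories whose action is right exact in both variables, with right exact module functors. On any of these, and on either side of $\cV$, an object of $\cP$ acts exactly and preserves projectives and injectives. Every object $X$ is the cokernel of $U_1X\to U_0X$, so the action of $T$ is a faithful functor. A right exact lax or oplax module functor is a module functor: its structure maps are invertible on $\cP$ by duality and on $\cV$ by right exactness, cf.\ \cite[Lemma 4.2]{BJS}. In particular, a right exact adjoint of a module functor is a module functor.

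A finitary birepresentation $\bM$ is \emph{generated by $\cP$} if $\bM=\add(T\bM)$. In that case $X\in\add(TX)$ for all $X\in\bM$, since a split monomorphism $X\to FY$ factors through $FF^{\vee}X$. Abelianization and passage to projective objects identify these birepresentations with the objects of $\cV\lmod$. For $\cP=\cC$ we obtain all finitary birepresentations. For $\cP=\add(\J)$, with $\J$ maximal, we obtain those whose weak Jordan--H\"older constituents all have apex $\J$, by the preceding observation and \cite[Lemma 2.33]{MMMTZ1}.

\emph{From now on, all birepresentations are finitary and generated by $\cP$.} We call $\bM$ \emph{faithful} if it annihilates no non-zero morphism of $\cP$.

\subsection{The internal hom construction}\label{ss:inthom}

For this construction, see \cite{EGNO,MMMT,DS}. Let $\bM$ be a birepresentation and $m\in\bM$. The functor $X\mapsto Xm$ has an exact right adjoint $[m,-]\colon\oM\to\cV$, and
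\[
[m,Xn]\cong X[m,n],\qquad [Fm,n]\cong[m,n]F^{\vee}\qquad(X\in\cV,\ F\in\cP).
\]
Choose $m$ with $\add(m)=\bM$. We call $A:=[m,m]$, with unit $\eta\colon\one\to A$, the \emph{algebra of $\bM$}. By monadicity, $[m,-]$ identifies $\oM$ with the category $\cV_A$ of right $A$-modules. Since $\add(Tm)=\add(m)$, we have
\begin{equation}\label{eq:addA}
\add(TA)=\add(A)\ \text{ in }\cV_A,\qquad \add(AT)=\add(A)\ \text{ in }{}_A\cV.
\end{equation}
If $\bM$ is faithful, then $\eta$ is a monomorphism. Indeed, if $G\in\cP$ and $f\colon G\to\one$ satisfies $\eta\circ f=0$, then $fm=0$. So $Tf$ annihilates $\bM$, whence $Tf=0$ and $f=0$.

For $\X\in\cV\lmod$, right exact module functors $\oM\to\X$ are the same as $A$-modules in $\X$. We denote their category by ${}_A\X$. In particular, the \emph{centralizer} $\cE_{\bM}$, which consists of the right exact module endofunctors of $\oM$, is the monoidal opposite of the category $\cB$ of $A$-bimodules in $\cV$. Defining $\cB\lmod$ like $\cV\lmod$, we get the \emph{reduction $2$-functor}
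\[
\Omega_{\bM}=\Hom_{\cV}(\oM,-)\colon\cV\lmod\to\cB\lmod,\qquad\X\mapsto{}_A\X.
\]
The \emph{double centralizer} $\cD_{\bM}$ consists of the right exact $\cE_{\bM}$-module endofunctors of $\oM$. The action defines a monoidal functor $\can\colon\cV\to\cD_{\bM}$.

\begin{definition}
We say that $\bM$ has the \emph{double centralizer property} if $\can$ is an equivalence.
\end{definition}

Conversely, let $A$ be any algebra in $\cV$. The projective objects of $\cV_A$ form a birepresentation $\bM_A=\add(TA)$. Note that the algebra of $\bM_A$ in the above sense is $TAT^{\vee}$, with unit $\one\to TT^{\vee}\to TAT^{\vee}$.

\subsection{Biideals}\label{ss:biideals}

A \emph{biideal} $\I$ of $\cP$ is an ideal of morphisms which is stable under multiplication by objects of $\cP$ on both sides. It is then stable under the adjunction isomorphisms and under duality. In particular, $\I(F,G)\cong\I(G^{\star},F^{\star})$.

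We encode $\I$ by a subobject of $\one$, cf.\ \cite{Co}. For $X\in\cV$, let $\I\cdot X\subseteq X$ be the sum of the images of all composites $H\to G\to X$ whose first map lies in $\I$. Thus $\Hom(H,\I\cdot F)=\I(H,F)$ for $H,F\in\cP$. For $G\in\cP$ we have
\begin{equation}\label{eq:central}
G(\I\cdot X)=\I\cdot(GX),\qquad(\I\cdot X)G=\I\cdot(XG).
\end{equation}
For $X\in\cP$ this is stability under adjunction, and the general case follows by passing to quotients.

Put $I:=\I\cdot\one$. By \eqref{eq:central}, $IG=\I\cdot G=GI$ as subobjects of $G\in\cP$. These identifications extend by right exactness to a half-braiding on $I$, for which $I\to\one$ is a morphism in the Drinfeld center. For every $X$, the object $\I\cdot X$ is the image of $IX\to X$ and also of $XI\to X$. Moreover, the action of $I$ on $\oM$ is an object of $\cE_{\bM}$, corresponding to the bimodule $IA$.

The objects with $\I\cdot X=0$ form a full subcategory $\cV/\I\simeq\overline{\cP/\I}$. If $X\in\cV/\I$ and $Y\in\cV$, then $XY\cong X(Y/\I\cdot Y)$ lies in $\cV/\I$, and similarly on the other side. So $\cV/\I$ is monoidal with unit $\one/I$, and its projective objects have projective duals. Hence what we prove about $\cV$ applies to $\cV/\I$ as well.

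\subsection{The case of one cell}

Parts (ii) and (iii) of the next lemma are versions of \cite[Theorem 2]{KMMZ}, see also \cite{CSZ}. The idempotent in the proof comes from \cite{KM}. We include the argument because we assume neither an involution nor an algebraically closed field.

\begin{lemma}\label{lem:onecell}
Suppose that $\cP=\add(\J)$ for a two-sided cell $\J$, and let $\bM$ be a birepresentation.
\begin{enumerate}[\rm(i)]
\item If $X,Y\in\bM$ are indecomposable and $Y\in\add(TX)$, then $X\in\add(TY)$.
\item If $\bM$ is simple transitive, then $TZ$ is projective for all $Z\in\oM$, and the projective objects of $\oM$ are injective.
\item If $\cP$ has no biideals other than $0$ and $\cP$, then $TZT$ is projective for all $Z\in\cV$, and $\cP$ is self-injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t$ be the class of $T$ in the split Grothendieck algebra of $\cP$ over $\mathbb{R}$. The operator $x\mapsto txt$ has a positive matrix in the basis $\J$. Let $\lambda$ be its Perron--Frobenius eigenvalue. Then $e=\lim_j\lambda^{-j}t^{2j}$ exists, has positive coefficients $e_F$, and satisfies $e^2=e$.

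Let $\varepsilon$ be the matrix of $e$ on the split Grothendieck group of $\bM$. It is idempotent, and $\varepsilon_{YX}>0$ if and only if $Y\in\add(TX)$. In particular, its diagonal is positive. So its row sums and column sums form positive vectors $v$ and $w$ with $\varepsilon v=v$ and $w\varepsilon=w$.

(i) Let $\Sigma$ be the set of indecomposables in $\add(TY)$. It is closed under the action, so
\[
\sum_{Z\in\Sigma}\sum_{Z'}w_Z\varepsilon_{ZZ'}v_{Z'}=\sum_{Z\in\Sigma}w_Zv_Z=\sum_{Z\in\Sigma}\sum_{Z'\in\Sigma}w_Z\varepsilon_{ZZ'}v_{Z'}.
\]
Hence $\varepsilon_{ZZ'}=0$ for $Z\in\Sigma$ and $Z'\notin\Sigma$. As $\varepsilon_{YX}>0$, we get $X\in\Sigma$.

(ii) View $w$ as an additive function on $\bM$. Put $\beta(Z)=w(P(Z))$, where $P(Z)$ is the projective cover of $Z$. For $F,G\in\J$ we have $\beta(GFZ)\leq w(GP(FZ))$, with equality only if $GP(FZ)$ is the projective cover of $GFZ$. Multiply by $e_Ge_F$ and sum. Both sides give $\sum_Fe_F\beta(FZ)$, the left one because $e^2=e$ and the right one because $w\varepsilon=w$. So equality always holds.

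Let $f$ be a minimal projective presentation of $FZ$. We have shown that all $Gf$, for $G\in\cP$, are radical morphisms. The stable ideal which they generate is therefore zero. Thus $f=0$ and $FZ$ is projective. If $Z\neq0$ is injective, then $TZ\neq0$ is projective and injective, and transitivity gives the second claim.

(iii) Repeat the proof of (ii) for the two-sided action of $\cP$ on itself, using the idempotent operator $x\mapsto exe$.
\end{proof}

\section{Pure birepresentations and reduction}\label{s:pure}

Throughout this section, $\bM$ is a birepresentation and $A=[m,m]$ is its algebra.

\subsection{Purity}

The following three conditions are equivalent:
\begin{enumerate}[(P1)]
\item every morphism $\one\to F$ with $F\in\cP$ factors through $\eta\colon\one\to A$;
\item $\eta F\colon F\to AF$ is a split monomorphism for all $F\in\cP$;
\item $F\eta\colon F\to FA$ is a split monomorphism for all $F\in\cP$.
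\end{enumerate}
Indeed, (P2) says that $\Hom(AF,G)\to\Hom(F,G)$ is onto for all $F,G\in\cP$. By adjunction this is (P1) for the objects $GF^{\vee}$, and every object of $\cP$ is a summand of one of these. The argument for (P3) is symmetric.

\begin{definition}
We call $\bM$ \emph{pure} if these conditions hold.
\end{definition}

If $m'$ is a summand of $m$, then the projection $[m,m]\to[m',m']$ preserves units. So a birepresentation with a pure subbirepresentation is pure.

\begin{example}\label{ex:leftcell}
Suppose that $\cP=\add(\J)$, and let $\Ll\subseteq\J$ be a left cell. By Lemma \ref{lem:onecell}(i), $\add(\Ll)$ is a transitive subbirepresentation of $\cP$. Here $A=mm^{\vee}$, and $\eta m$ splits by the zigzag relation. Since $\cP=\add(mT)$, the birepresentation $\add(\Ll)$ is pure.
\end{example}

\subsection{The reduction biequivalence}

The idea that faithfulness of $\can$ suffices for a Morita equivalence is due to \cite{DS}. We give a full proof of the form that we need, which involves no condition on $\Bbbk$ or on duals in $\cB$.

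\begin{theorem}\label{thm:pure}
The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\bM$ has the double centralizer property;
\item $\can\colon\cV\to\cD_{\bM}$ is faithful;
\item $\bM$ is pure;
\item $\Omega_{\bM}$ is a biequivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). Assume (ii). Then $X\mapsto Xm$ is faithful, so the unit $X\to XA$ of the adjunction is a monomorphism for every $X\in\cV$. Let $C=\mathrm{coker}(\eta)$, choose a projective presentation $G_1\to G_0\to C$, and put $Z=\mathrm{coker}(G_0^{\star}\to G_1^{\star})$. For $F\in\cP$ there is an exact sequence, natural in $Y\in\cV$,
\[
0\to\Hom(CF,Y)\to\Hom(F,G_0^{\star}Y)\to\Hom(F,G_1^{\star}Y)\to\Hom(F,ZY)\to0.
\]
Its two middle terms are exact in $Y$. Apply it to $0\to F\to AF\to CF\to0$. Since $ZF\to ZAF$ is a monomorphism, the snake lemma shows that $\Hom(CF,AF)\to\Hom(CF,CF)$ is onto. This gives (P2).

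If (iv) holds, then $\cV$ acts faithfully on the right of ${}_A\cV$. By \eqref{eq:addA}, the functor $X\mapsto AX$ is faithful, and the mirror image of the last argument gives (P3).

From now on assume (iii).

\textbf{Claim 1.} For every $\X\in\cV\lmod$, the functor $\X\to{}_A\X$, $x\mapsto Ax$, is comonadic.

By (P3), $Fx$ is naturally a summand of $FAx$ for $F\in\cP$. So our functor is faithful, and hence reflects isomorphisms. By Beck's theorem it remains to show that it preserves the equalizer $k$ of any pair $(f,g)$ for which $(Af,Ag)$ has a split equalizer. The pair $(Ff,Fg)$ has equalizer $Fk$, and it is a summand of $(FAf,FAg)$. So this equalizer is preserved by every additive functor. Thus $AFk$ is the equalizer of $(AFf,AFg)$, and \eqref{eq:addA} proves the claim.

The comonad in Claim 1 is the action of $AA\in\cB$. It follows that $\Omega_{\bM}$ reflects equivalences.

For $\Y\in\cB\lmod$, let $\Omega'\Y$ be the category of right exact $\cB$-module functors $\psi\colon{}_A\cV\to\Y$. It has cokernels and finite dimensional morphism spaces. The formula $(X\psi)(Z)=\psi(ZX)$ defines a $\cV$-action on it which preserves cokernels in both variables.

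\textbf{Claim 2.} There is an equivalence ${}_A(\Omega'\Y)\simeq\Y$ of $\cB$-module categories, natural in $\Y$.

An $A$-module in $\Omega'\Y$ is a functor $\psi$ with an associative and unital action $\psi(ZA)\to\psi(Z)$. Such data are equivalent to right exact $\cB$-module functors $\chi\colon\cB\to\Y$. Namely, $\chi$ gives $\psi(Z)=\chi(ZA)$, and $\psi$ gives the coequalizer $\chi(Y)$ of $\psi(YA)\rightrightarrows\psi(Y)$. These constructions are mutually inverse, because $Y$ is the coequalizer of $YAA\rightrightarrows YA$ and $\psi(ZAA)\rightrightarrows\psi(ZA)\to\psi(Z)$ is a split coequalizer. Now $\chi\mapsto\chi(A)$ is the required equivalence.

\textbf{Claim 3.} The category $\X=\Omega'\Y$ is finite.

Let $\phi\colon\Y\simeq{}_A\X\to\X$ be the forgetful functor. Both $\phi$ and the action of $F\in\cP$ preserve kernels and cokernels. Let $f$ be a morphism in $\X$. By (P3), $Ff$ is a summand of $F\phi(Af)$, so it has a kernel.

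Let $k$ be the cokernel of $\ker(U_1f)\to\ker(U_0f)$. It maps to the source of $f$. For $F\in\cP$ the sequence $FU_1\to FU_0\to F\to0$ is split exact, so $Fk\cong\ker(Ff)$. By adjunction, $\Hom(x,k)\cong\ker\Hom(x,f)$ whenever $x=Fy$. Every object is a cokernel of a map between such objects, so $k$ is a kernel of $f$. The map from the coimage of $f$ to its image becomes invertible under every $F\in\cP$, again because $Ff$ is a summand of $F\phi(Af)$. So it is invertible, and $\X$ is abelian.

The functor $x\mapsto Ax$ to $\Y$ is faithful and right exact, so it sends proper quotients to proper quotients. Hence all objects of $\X$ have finite length. Let $q$ be a projective generator of $\Y$. Every $x$ is a quotient of $U_0x$, hence of $U_0\phi(Ax)$, hence of a sum of copies of $U_0\phi(q)$. A length category with finite dimensional morphism spaces and such a generator is finite, by Gabber's result \cite[Proposition 2.14]{De}. This proves the claim.

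Finally, for $\X\in\cV\lmod$ consider $u\colon\X\to\Omega'({}_A\X)$, $x\mapsto(Z\mapsto Zx)$. The composite of $\Omega_{\bM}(u)$ with the equivalence of Claim 2 is $x\mapsto A\otimes_Ax\cong x$. By Claims 1 and 3, $u$ is an equivalence. This proves (iv).

We have only used purity and \eqref{eq:addA}, which are left-right symmetric. For the right module category $\cV$, the mirror image of $u$ is $\can$. This proves (i).
\end{proof}

\subsection{Strong $\Hh$-reduction}

Recall from \cite[Subsection 2.6]{MMMTZ1} that $\cC_{(\Hh)}$ is the analog of $\cC_{\Hh}$ in which one does not take the $\Hh$-simple quotient. The following result extends \cite[Theorem 4.30]{MMMTZ1} from $\cC_{(\J)}$ to $\cC$, and from exact morphisms to all morphisms.

\begin{corollary}\label{cor:H}
Let $\cC$ be multifiab and let $\Hh=\Ll\cap\Ll^{\star}$ be a diagonal $\Hh$-cell in $\J$. Then $\cC\afmod_{\J}\simeq\cC_{(\Hh)}\afmod_{\Hh}$.
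\end{corollary}

\begin{proof}
By \cite[Theorem 2.34]{MMMTZ1} we may assume that $\J$ is maximal. Take $\cP=\add(\J)$ and $\bM=\add(\Ll)$. By Example \ref{ex:leftcell}, $\Omega_{\bM}$ is a biequivalence.

The projective objects of $\cB$ are the summands of the $AFA$ with $F\in\cP$, and $AFA$ acts on $\oM$ as right multiplication by $m^{\vee}Fm$. Lemma \ref{lem:onecell}(i) and its mirror image give $\add(m^{\vee}Tm)=\add(\Hh)$. Right multiplication by $G\in\add(\Hh)$ corresponds to the bimodule $mGm^{\vee}$, and
\[
\Hom_{\cB}(AFA,mGm^{\vee})\cong\Hom(F,mGm^{\vee})\cong\Hom(m^{\vee}Fm,G).
\]
So right multiplication identifies $\add(\Hh)$ with the projective objects of $\cB$, compatibly with products. Hence $\cB\simeq\overline{\add(\Hh)}$ as monoidal categories.

Morphisms of finitary birepresentations correspond to right exact module functors which preserve projectives, that is, which have an exact right adjoint. These are the $1$-morphisms of $\cV\lmod$, respectively $\cB\lmod$, that have a right adjoint. A biequivalence preserves and reflects this property.
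\end{proof}

\section{The double centralizer theorem}\label{s:main}

Call a two-sided cell $\J$ in $\cP$ \emph{isolated} if it is incomparable with all other two-sided cells in $\cP$. Then $\add(\J)$ and the additive closure of the other cells are thick ideals with zero intersection. So all products between them vanish, and by adjunction so do all morphisms. Thus $\add(\J)$ is a direct factor of $\cP$. Birepresentations decompose accordingly, and faithfulness and purity can be checked on each factor.

The proper biideals of $\add(\J)$ contain no identity morphisms of non-zero objects. Hence there is a unique maximal one, $\N$, and it is nilpotent. Let $N=\N\cdot\one$ be the corresponding central object.

\begin{definition}
An isolated cell $\J$ is \emph{exceptional} if $\N\neq0$, $\N^2=0$ and, for every simple transitive birepresentation $\bL$ with apex $\J$, the action of $N$ is a simple object of $\cE_{\bL}$.
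\end{definition}

\begin{theorem}\label{thm:main}
Let $\cP$ be a thick ideal in a quasi multifiab bicategory over any field. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item every faithful finitary birepresentation generated by $\cP$ has the double centralizer property;
\item $\Omega_{\bM}$ is a biequivalence for every such birepresentation $\bM$;
\item every indecomposable $1$-morphism in $\cP$ is injective in $\overline{\cP}$ or belongs to an exceptional cell.
\end{enumerate}
If $\cP$ contains only one two-sided cell, then it suffices to consider transitive birepresentations in {\rm(i)} and {\rm(ii)}.
\end{theorem}

Condition (iii) says that $\cP$ is the direct product of exceptional cells and a self-injective thick ideal, which may be zero. Before proving the theorem, we treat the square-zero case.

\subsection{Biideals of square zero}

\begin{proposition}\label{prop:exc}
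Suppose that $\cP=\add(\J)$, $\N\neq0$ and $\N^2=0$.
\begin{enumerate}[\rm(i)]
\item If $\J$ is exceptional, then every faithful birepresentation is pure.
\item If $\J$ is not exceptional and $\N$ is a minimal non-zero biideal, then some faithful transitive birepresentation is not pure.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\cV_0=\cV/\N$ and $X_0=X/\N\cdot X$. We have $N\in\cV_0$, so $NX\cong NX_0$. By Lemma \ref{lem:onecell}(iii), the projective objects of $\cV_0$ are injective in $\cV_0$. For $F\in\cP$ they include $F_0$, and also $\N\cdot F$, which lies in the additive closure of $\N\cdot(TT)=TNT$. In particular, $TN$ has duals in $\cV_0$. Since $T$ acts exactly and faithfully, $X\mapsto NX$ is exact on $\cV_0$.

Let $\bL$ be simple transitive, with algebra $D$. An ideal $\mathfrak{b}$ of $D$ defines a stable ideal of $\bL$, consisting of the morphisms $X\to Y$ with image in $Y\mathfrak{b}$. So the only ideals of $D$ are $0$ and $D$. The ideal $\N\cdot D$ has square zero, so it vanishes. Thus $\bL$ is a birepresentation of $\cP/\N$. It is necessarily faithful, so $\one_0\to D$ is a monomorphism. In particular, $ND\neq0$. The cell $\J$ is exceptional if and only if the $D$-bimodule $ND$ is simple for every $\bL$.

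(i) Let $\bM$ be faithful, with algebra $A=[m,m]$. Then $\N\cdot A\neq0$.

Let $X\in\bM$ be indecomposable. By Lemma \ref{lem:onecell}(i), the indecomposables outside $\add(TX)$ span a subbirepresentation. Choose a maximal stable ideal $\mathbf{I}_X$ of $\bM$ containing their identities. Then $\id_X\notin\mathbf{I}_X$. So the intersection of the $\mathbf{I}_X$ lies in the radical of $\bM$ and is nilpotent.

Let $\mathfrak{a}_X$ be the ideal of $A$ given by $\Hom(G,\mathfrak{a}_X)=\mathbf{I}_X(Gm,m)$ for $G\in\cP$. Multiplication in $A$ comes from composition in $\bM$, so some product of the $\mathfrak{a}_X$ is zero. Hence one of them, say $\mathfrak{a}$, satisfies
\[
\N\cdot\mathfrak{a}=(\N\cdot A)\mathfrak{a}\neq\N\cdot A.
\]
The quotient $D=A/\mathfrak{a}$ is the algebra of a simple transitive quotient of $\bM$. Put $A'=A/\N\cdot\mathfrak{a}$. The map $NA\to A$ induces a non-zero epimorphism of bimodules $ND\to\N\cdot A'$. Since $\J$ is exceptional,
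\begin{equation}\label{eq:ND}
ND\xrightarrow{\ \cong\ }\N\cdot A'.
\end{equation}

We now extend a given morphism $f\colon\one\to F$, with $F\in\cP$, to $A'$. This will prove (P1). As $F_0$ is injective in $\cV_0$, the induced map $\one_0\to F_0$ extends to $g\colon D\to F_0$. Let $Y\subseteq A'\oplus F$ be the pullback of $A'\to D\xrightarrow{g}F_0$ and $F\to F_0$. We have an exact sequence
\begin{equation}\label{eq:pullback}
0\to\N\cdot F\to Y\to A'\to0.
\end{equation}
Both components of $NY\to A'\oplus F$ factor through $NY\to ND$, the second one via $Ng\colon ND\to NF_0\cong NF$. The resulting map $ND\to A'$ is a monomorphism by \eqref{eq:ND}. Therefore $\N\cdot Y$ meets $0\oplus\N\cdot F$ trivially, and $\N\cdot F$ embeds into $Y_0$. Since $\N\cdot F$ is injective in $\cV_0$, the sequence \eqref{eq:pullback} splits.

We obtain a map $h\colon A'\to F$ lifting $A'\to F_0$. The difference between $f$ and the restriction of $h$ to $\one$ is a map $\one\to\N\cdot F$. It factors through $\one_0$, so it extends to $D$, by injectivity once more. Adding this extension to $h$ gives the required extension of $f$.

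(ii) Choose $\bL$ such that $ND$ has a non-zero proper subbimodule $W$. The object $D$ is a summand of a sum of copies of $TDT^{\vee}$, so it is projective in $\cV_0$. Thus $D\cong P_0$ for some $P\in\cP$.

Let $B=PP^{\vee}$ be the internal endomorphism algebra of $P$. Then $B_0$ is the internal endomorphism algebra of the object $D\in\cV_0$. Left multiplication gives an algebra homomorphism $D\to B_0$. Evaluation at the unit of $D$ shows that it is a split monomorphism in $\cV_0$. Let $B'\subseteq B$ be the preimage of $D$. The map $NB'\to B$ factors as
\[
NB'\twoheadrightarrow ND\hookrightarrow NB_0\cong NB\hookrightarrow B,
\]
where the last map is a monomorphism because $B\in\cP$. So $\N\cdot B'\cong ND$, and $W$ becomes an ideal of $B'$.

Put $A=B'/W$. It maps onto $D$ with nilpotent kernel, so $\bM_A$ is transitive. Since $\N\cdot A\cong ND/W\neq0$, the annihilator of $\bM_A$ does not contain $\N$. The only biideals are $0$, $\N$ and $\cP$, so $\bM_A$ is faithful.

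Let $K$ be the kernel of $NA_0\to A$. It is a subbimodule of $NA_0$ whose image in $ND$ is $W$. The exact $\cV_0$-bimodule functor $X\mapsto NX$ has a left adjoint $\Lambda$. By Subsection \ref{ss:thick}, this is an adjunction of $\cV_0$-bimodule functors, so it induces an adjunction on $A_0$-bimodules. The image $\mathfrak{c}$ of $\Lambda(K)\to A_0$ is therefore an ideal. By adjunction, for every morphism $\theta\colon A_0\to Z$ in $\cV_0$,
\begin{equation}\label{eq:content}
\theta(\mathfrak{c})=0\iff(N\theta)(K)=0.
\end{equation}
Since $W\neq0$, this shows that the image of $\mathfrak{c}$ in $D$ is non-zero, hence equal to $D$. The kernel of $A_0\to D$ is nilpotent, so $\mathfrak{c}=A_0$.

Now let $h\colon A\to G$ be any morphism with $G\in\cP$, and let $h_0\colon A_0\to G_0$ be the induced map. The composite of $Nh_0$ with the monomorphism $NG_0\cong NG\to G$ factors through $NA_0\to A$. So $Nh_0$ kills $K$, and $h_0=0$ by \eqref{eq:content}. Thus every morphism $A\to G$ has image in $\N\cdot G$. By adjunction and \eqref{eq:central}, every morphism $TAT^{\vee}F\to F$, for $F\in\J$, has image in $\N\cdot F\neq F$. So (P2) fails for $\bM_A$.
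\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:pure}, each of (i) and (ii) says that all faithful birepresentations are pure.

Assume (iii). We may treat the direct factors of $\cP$ separately. The exceptional ones are covered by Proposition \ref{prop:exc}(i). If $\cP$ is self-injective and $\bM$ is faithful, then $\eta$ is a monomorphism, so (P1) holds.

Conversely, assume that all faithful birepresentations are pure. If $F$ is injective, then so is $TFT$. It therefore suffices to show that a \emph{minimal} two-sided cell $\J$ of $\cP$ is exceptional or consists of injective objects.

Let $\cK$ be the additive closure of the other cells of $\cP$, which is a thick ideal. Let $\N$ be the sum of all biideals that contain no $\id_F$ with $F\in\J$. Since $\End(F)$ is local, $\N$ contains no such identity either. It contains the ideal of morphisms factoring through $\cK$, and it is nilpotent modulo that ideal. The quotient $\cP/\N$ satisfies the hypothesis of Lemma \ref{lem:onecell}(iii).

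Consider $\cK$ as a birepresentation. Let $L$ be the simple top of some $F\in\J$. For $G\in\cK$ we have $\Hom(T,LG)\cong\Hom(TG^{\star},L)=0$. So $L$ acts as zero, and $\cK$ is not pure. By assumption it is not faithful. Choose a minimal non-zero biideal $\Ss$ inside its annihilator, and put $S=\Ss\cdot\one$. For $G\in\cK$ we have $\Ss\cdot G=SG=0$. Together with duality, this gives
\begin{equation}\label{eq:SK}
\Ss(-,G)=0=\Ss(G,-)\qquad(G\in\cK).
\end{equation}
As $\Ss\neq0$, it follows from \eqref{eq:central} that $\Ss\cdot F\neq0$ for every $F\in\J$. By \eqref{eq:SK} we have $\Ss\circ\N^j=0$ for large $j$, so $\Ss\circ\N=0$ by minimality. Hence $\Ss\cdot X\in\cV/\N$ for all $X\in\cV$.

Suppose first that $\N(F,-)\subseteq\Ss(F,-)$ for some $F\in\J$. By adjunction this holds for all $F\in\J$. By \eqref{eq:SK}, there are then no non-zero morphisms from $\J$ to $\cK$. By adjunction again, $TFT$ has no non-zero summand in $\cK$. So $\J$ is isolated, and the maximal biideal of $\add(\J)$ is contained in $\Ss$. If that biideal is zero, then $\J$ consists of injective objects by Lemma \ref{lem:onecell}(iii). Otherwise it equals $\Ss$ and has square zero, and $\J$ is exceptional by Proposition \ref{prop:exc}(ii).

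In the remaining case $\id_F\notin\Ss$ for $F\in\J$. Thus $\Ss\subseteq\N$, $\Ss^2=0$ and
\begin{equation}\label{eq:positive}
(\N/\Ss)(F,T)\neq0\qquad\text{for all }F\in\J.
\end{equation}
Let $Q$ be the multiplicity free sum of the elements of $\J$. We will show that $Q$ is injective.

\textbf{Claim 1.} Every subobject $X\subseteq Q$ with $\Ss\cdot X=0$ is contained in $\N\cdot Q$.

By \eqref{eq:central}, the morphisms $f\colon H\to G$ in $\cP$ with $f(\Ss\cdot H)=0$ form a biideal. It contains no $\id_F$ with $F\in\J$, so it lies in $\N$. It contains every morphism $H\to Q$ with image in $X$, which proves the claim.

\textbf{Claim 2.} The inclusion $\Ss\cdot Q\to Q$ extends to an embedding of the injective envelope $E_Q$ of $\Ss\cdot Q$ in $\cV/\Ss$ into $\N\cdot Q$.

Let $j\colon S\to E$ be an injective envelope in $\cV/\Ss$, and let $i\colon S\to\one$ be the inclusion. Make $\one\oplus E$ into an algebra in which $E$ is an ideal of square zero. The image of $(i,-j)\colon S\to\one\oplus E$ is an ideal, because $\Ss\cdot E=0$. Let
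\[
A=(\one\oplus E)/(i,-j)(S).
\]
Its unit $\one\to A$ is a monomorphism, and the restriction of the unit to $S$ factors through $E$. For $G\in\cP$ the map $G\to GA$ is also a monomorphism. Hence $\bM_A$ is faithful, and so it is pure.

By (P2), the composite
\[
Q\to TT^{\vee}Q\to TAT^{\vee}Q
\]
has a retraction. By \eqref{eq:central}, the first map sends $\Ss\cdot Q$ into $TST^{\vee}Q$. So the inclusion $\Ss\cdot Q\to Q$ factors through $TET^{\vee}Q$, which is injective in $\cV/\Ss$. It therefore extends to $E_Q$. The extension is a monomorphism because $\Ss\cdot Q$ is essential in $E_Q$. Its image lies in $\N\cdot Q$ by Claim 1. This proves Claim 2.

View the objects of $\cV$ as contravariant functors on $\cP$. The injective envelope of $\Ss\cdot Q$ in $\cV$ is $\Hom(Q',-)^{*}$ for some $Q'\in\add(\J)$, where $*$ denotes the $\Bbbk$-linear dual. Its injective envelopes in $\cV/\Ss$ and in $\cV/\N$ are then $(\cP/\Ss)(Q',-)^{*}$ and $(\cP/\N)(Q',-)^{*}$.

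\textbf{Claim 3.} The object $Q$ is a summand of $Q'$.

By \eqref{eq:central} and \eqref{eq:SK}, the class $\add(\Ss\cdot Q)$ is stable under multiplication by $\cP$ on both sides, and it contains $TST\neq0$. By Lemma \ref{lem:onecell}(iii), $TST$ is projective in $\cV/\N$. So this class contains all projective objects of $\cV/\N$, which are also its injective objects. Hence every simple object of $\cV/\N$ embeds into $\Ss\cdot Q$, as claimed.

We now count dimensions. Evaluating the embedding of Claim 2 at $T$ gives
\begin{equation}\label{eq:ineq1}
\dim(\cP/\Ss)(Q',T)\leq\dim\N(T,Q).
\end{equation}
The embedding of $\Ss\cdot Q$ into its injective envelope in $\cV/\N$ gives
\begin{equation}\label{eq:ineq2}
\dim(\cP/\N)(Q',T)\geq\dim\Ss(T,Q).
\end{equation}
Subtract \eqref{eq:ineq2} from \eqref{eq:ineq1}. Since $T^{\star}\cong T$ and $Q^{\star}\cong Q$, we obtain
\[
\dim(\N/\Ss)(Q',T)\leq\dim(\N/\Ss)(T,Q)=\dim(\N/\Ss)(Q,T).
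\]
By Claim 3 and \eqref{eq:positive}, this forces $Q'\cong Q$. Then \eqref{eq:ineq1} and \eqref{eq:ineq2} are both equalities. In particular, $E_Q=\N\cdot Q$.

A simple subobject of $Q$ is killed by the nilpotent biideal $\Ss$. By Claim 1 it lies in $\N\cdot Q=E_Q$, and hence in $\Ss\cdot Q$. So $\Ss\cdot Q$ is essential in $Q$, and $Q$ embeds into $\Hom(Q,-)^{*}$. Duality gives $\dim\Hom(T,Q)=\dim\Hom(Q,T)$, so this embedding is an isomorphism. Thus $Q$ is injective, and (iii) follows.

Finally, suppose that $\cP$ has only one cell. Then $\cK=0$, and we have used purity of just two birepresentations. The one from Proposition \ref{prop:exc}(ii) is transitive. The other is $\bM_A$ from Claim 2. That algebra $A$ maps onto $\one/S$ with kernel of square zero, so $FA$ is indecomposable for every $F\in\J$. For a left cell $\Ll$, the subbirepresentation $\add\{FA\mid F\in\Ll\}$ is therefore transitive. It is faithful, because $\add(\Ll)$ is faithful by Example \ref{ex:leftcell} and the maps $G\to GA$ are monomorphisms. Its purity implies that of $\bM_A$. This proves the last assertion.
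\end{proof}

\begin{remark}
For a commutative Gorenstein local algebra, the equality $E_Q=\N\cdot Q$ says that the maximal ideal is the canonical module of the quotient by the socle. This classical fact, see \cite{Te}, is the model for Claim 2.
\end{remark}

\subsection{Consequences and examples}

\begin{corollary}\label{cor:simple}
Let $\cC$ be quasi multifiab and $\J$-simple, and let $\bM\in\cC\afmod_{\J}$ be non-zero. Then $\can\colon\overline{\add(\J)}\to\cD_{\bM}$ is an equivalence. It identifies $\add(\J)$ with the injective objects of $\cD_{\bM}$.
\end{corollary}

\begin{proof}
A non-zero biideal $\I$ of $\cP=\add(\J)$ generates a biideal of $\cC$ containing $\id_T$. Multiplying by $T$ on both sides gives $\id_{TTT}\in\I$, so $\I=\cP$. Hence $\bM$ is faithful, and $\cP$ is self-injective by Lemma \ref{lem:onecell}(iii).
\end{proof}

If $\bM$ is simple transitive, then every object of $\cE_{\bM}$ preserves projectives by Lemma \ref{lem:onecell}(ii). So $\cE_{\bM}$ is the centralizer used in \cite{MMMTZ1}. For $\cC=\cC_{\Hh}$, Corollary \ref{cor:simple} then gives \cite[Theorem 5.3]{MMMTZ1}, with injectivity understood inside the double centralizer, as in the proof given there.

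\begin{example}\label{ex:trivial}
Let $\cC$ be pivotal, for instance the Soergel bimodules over the coinvariant algebra of a finite Coxeter group. Define $\cC^{+}$ to have the same $1$-morphisms and
\[
\Hom_{\cC^{+}}(F,G)=\Hom(F,G)\oplus\Hom(G,F)^{*},
\]
with the vertical composition of a trivial extension algebra. For a functional $\xi$, let $X\xi$ and $\xi X$ be its composites with the left and the right partial trace over $X$. Naturality and cyclicity of partial traces give the interchange law. Associativity holds because partial traces are compatible with products, and left ones commute with right ones.

So $\cC^{+}$ is quasi multifiab and self-injective, and it has the same cells as $\cC$. By Theorem \ref{thm:main}, its whole abelianization is the double centralizer of each of its faithful birepresentations.
\end{example}

\begin{example}\label{ex:commutative}
Let $R$ be a finite dimensional commutative local algebra with residue field $\Bbbk$, and let $\cC=\cP$ be the fiab monoidal category of free $R$-modules of finite rank. The object $N$ is the maximal ideal of $R$. Its action on the birepresentation $\Bbbk\text{-}\mathrm{proj}$ is simple only if $\dim N=1$. So the conditions of Theorem \ref{thm:main} hold if and only if $R$ is self-injective.

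For an explicit failure we adapt an example from \cite[Expos\'e V]{SGA}. Let $B=\Bbbk[t]/(t^8)$ and let $R$ be spanned by $1,t^3,t^5,t^6$. Then $\bM=B\text{-}\mathrm{proj}$ is faithful and transitive of rank one. Its centralizer consists of the $B$-bimodules on which $R$ acts centrally. In any of them,
\[
t^7x=t^2xt^5=t^5xt^2=xt^7.
\]
So $t^7\notin R$ defines an endomorphism of the identity of $\cD_{\bM}$, and $\can$ is not even full on $\cC$.
\end{example}

\begin{example}\label{ex:fib}
Let $\mathscr{F}$ be the braided Fibonacci category over $\mathbb{C}$, with simple objects $\one$ and $\tau$, where $\tau\tau\cong\one\oplus\tau$. Let $\cC$ be the category of free modules over the commutative algebra $\one\oplus\tau$ in which $\tau$ has square zero. It has the same objects as $\mathscr{F}$, and
\[
\Hom_{\cC}(F,G)=\Hom_{\mathscr{F}}(F,G)\oplus\Hom_{\mathscr{F}}(F,\tau G).
\]
It is quasi fiab with one cell. The biideal $\N$ is the second summand, and $N\cong\tau$. The indecomposable projective object $\tau$ has the semisimple subobject $\N\cdot\tau\cong\one\oplus\tau$ of length two. So $\cC$ is not self-injective.

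A simple transitive birepresentation of $\cC$ is annihilated by $\N$. By Lemma \ref{lem:onecell}(ii), it is an indecomposable semisimple $\mathscr{F}$-module category. On it, $\tau$ acts by an irreducible symmetric matrix $q$ of non-negative integers with $q^2=q+1$. The diagonal entries of this equation show that each row has exactly one non-zero off-diagonal entry, equal to $1$. So the rank is two, and $q_{11}+q_{22}=1$. A simple object $x$ with $q_{xx}=0$ has $[x,x]\cong\one$ in $\mathscr{F}$. Hence the birepresentation is the regular one, and $N$ acts as the simple object $\tau$ of its centralizer.

Thus the cell of $\cC$ is exceptional. All faithful birepresentations of $\cC$ have the double centralizer property, although $\cC$ is not self-injective.
\end{example}

\begin{remark}
Theorem \ref{thm:main} concerns the full double centralizer, which by Theorem \ref{thm:pure} is what controls the reduction biequivalence. We make no claim about the class of $\cP$ for which $\can$ is always fully faithful on $\cP$ alone.
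\end{remark}

\begin{thebibliography}{MMMTZ2}

\bibitem[BJS]{BJS} A.~Brochier, D.~Jordan, N.~Snyder. On dualizability of braided tensor categories. Compos. Math. 157 (2021).

\bibitem[Ca]{Ca} V.~P.~Camillo. Balanced rings and a problem of Thrall. Trans. Amer. Math. Soc. 149 (1970), 143--153.

\bibitem[Co]{Co} K.~Coulembier. Tensor ideals, Deligne categories and invariant theory. Selecta Math. (N.S.) 24 (2018).

\bibitem[CSZ]{CSZ} K.~Coulembier, M.~Stroi\'nski, T.~Zorman. Simple algebras and exact module categories. arXiv:2501.06629.

\bibitem[DS]{DS} T.~D.~D\'ecoppet, M.~Stroi\'nski. Finite pre-tensor categories that are Morita equivalent to finite tensor categories. arXiv:2604.10753.

\bibitem[De]{De} P.~Deligne. Cat\'egories tannakiennes. In: The Grothendieck Festschrift, Vol.~II, Birkh\"auser, 1990.

\bibitem[SGA3]{SGA} M.~Demazure, A.~Grothendieck (eds.). Sch\'emas en groupes I. Lecture Notes in Math. 151, Springer, 1970.

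\bibitem[DF]{DF} S.~E.~Dickson, K.~R.~Fuller. Commutative QF-1 artinian rings are QF. Proc. Amer. Math. Soc. 24 (1970).

\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych, V.~Ostrik. Tensor categories. Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

\bibitem[KMMZ]{KMMZ} T.~Kildetoft, M.~Mackaay, V.~Mazorchuk, J.~Zimmermann. Simple transitive $2$-representations of small quotients of Soergel bimodules. Trans. Amer. Math. Soc. 371 (2019).

\bibitem[KM]{KM} T.~Kildetoft, V.~Mazorchuk. Special modules over positively based algebras. Doc. Math. 21 (2016).

\bibitem[MMMT]{MMMT} M.~Mackaay, V.~Mazorchuk, V.~Miemietz, D.~Tubbenhauer. Simple transitive $2$-representations via (co)algebra $1$-morphisms. arXiv:1612.06325.

\bibitem[MMMTZ1]{MMMTZ1} M.~Mackaay, V.~Mazorchuk, V.~Miemietz, D.~Tubbenhauer, X.~Zhang. Finitary birepresentations of finitary bicategories. arXiv:2008.01658.

\bibitem[MMMTZ2]{MMMTZ2} M.~Mackaay, V.~Mazorchuk, V.~Miemietz, D.~Tubbenhauer, X.~Zhang. Simple transitive $2$-representations of Soergel bimodules for finite Coxeter types. arXiv:1906.11468.

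\bibitem[MMV]{MMV} M.~Mackaay, V.~Miemietz, P.~Vaz. Almost finitary birepresentation theory and applications to affine Soergel bimodules. arXiv:2604.20604.

\bibitem[Me]{Me} B.~Mesablishvili. Pure morphisms of commutative rings are effective descent morphisms for modules -- a new proof. Theory Appl. Categ. 7 (2000), 38--42.

\bibitem[NT]{NT} C.~J.~Nesbitt, R.~M.~Thrall. Some ring theorems with applications to modular representations. Ann. of Math. (2) 47 (1946).

\bibitem[Te]{Te} W.~Teter. Rings which are a factor of a Gorenstein ring by its socle. Invent. Math. 23 (1974).

\bibitem[Th]{Th} R.~M.~Thrall. Some generalizations of quasi-Frobenius algebras. Trans. Amer. Math. Soc. 64 (1948).

\end{thebibliography}

\end{document}
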